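\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Smooth non-analytic interfaces always scatter,\\ but weakly singular points need not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar Lipschitz inhomogeneities with a real-analytic refractive index, without any non-vanishing condition on the incoming wave. If one incoming wave is not scattered, then the boundary is analytic outside a finite set and is not infinitely smooth at any point of that set. Where the contrast does not vanish, the boundary is $C^1$ and its exceptional points are logarithmic, with explicit asymptotics. In particular, a jump in the $k$-th derivative of the boundary always scatters if one adjacent arc is of class $C^{2k-1}$. This is optimal: for every $k\ge2$ there is a medium with constant index which has such jumps between arcs of class $C^{2k-2}$ and does not scatter a certain Herglotz wave.

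\medskip\noindent{\bf Keywords}: Non-scattering energy; non-radiating source; weakly singular points; free boundary; Schwarz function; uniqueness.
\end{abstract}

\section{Introduction and main results}

Throughout, $D\subset\R^2$ is a bounded Lipschitz domain with connected exterior $D^e:=\R^2\setminus\overline D$. It carries either an acoustic source or the contrast of a penetrable medium. A source with zero far-field pattern is non-radiating, and a wavenumber at which some incoming wave produces a zero far-field pattern is a non-scattering energy. Corners are known to exclude both under mild conditions \cite{BPS,EH}. Li, Hu and Yang \cite{LHY} extended this to piecewise analytic boundaries with a jump in a derivative of finite order, and left open the case of smooth boundaries which are not analytic. Here all Lipschitz boundaries are treated.

\begin{definition}\label{def}
Let $O\in\partial D$, and choose Cartesian coordinates centred at $O$ in which $D$ is locally $\{y>g(x)\}$ with $g$ Lipschitz.
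\begin{itemize}
\item[(a)] $O$ is \emph{analytic} if $g$ is analytic near $0$. It is \emph{smooth} if $g$ has Taylor expansions of all orders at $0$, for instance if $g\in C^\infty$.
\item[(b)] $O$ is \emph{weakly singular of order} $k\ge2$ if $g\in C^{k-1}$, $g$ is $C^k$ up to $0$ from either side, and $g^{(k)}(0+)\ne g^{(k)}(0-)$.
\item[(c)] Let $k,m\ge1$ be integers. $O$ is \emph{logarithmic of type} $(k,m)$ if $g$ is $C^1$ near $0$, analytic for small $x\neq0$, and the following holds when the $x$-axis is the tangent line. For $k=1$,
\begin{equation}\label{log1}
g(x)=\Big(\frac{3\pi}{2(m+2)}+o(1)\Big)\frac{|x|}{\log(1/|x|)} .
\end{equation}
For $k\ge2$, $g$ is $C^{2k-2}$ up to $0$ from either side, and
\begin{equation}\label{logk}
g(x)=\gamma(x)+\sgn(x)\Big\{p(x)+\frac{2c^2}{\pi}\Big(k+\frac{m-1}{3}+o(1)\Big)x^{2k-1}\log|x|\Big\},
\end{equation}
where $\gamma$ is analytic and $p$ is a real polynomial with lowest term $cx^k$, $c\ne0$.
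\end{itemize}
\end{definition}

In \cite{LHY} the two arcs at a weakly singular point are required to be analytic; (b) drops this. A logarithmic point with $k\ge2$ is weakly singular of order $k$, but neither of its arcs is $C^{2k-1}$. For $k=1$ the boundary is not $C^{1,\alpha}$ for any $\alpha>0$. We shall show that
\begin{description}
\item[(i)] smooth non-analytic points always scatter and always radiate (Theorems \ref{source} and \ref{smooth});
\item[(ii)] if the contrast is non-degenerate, so does every other non-analytic point that is not logarithmic (Theorems \ref{source} and \ref{class});
\item[(iii)] logarithmic points need not scatter (Theorem \ref{example}).
\end{description}

\subsection{Radiating sources in an inhomogeneous medium}
Let $\mathfrak n$ be real-valued and analytic in a disc containing $\overline D$, and equal to $1$ outside that disc. Let $s\not\equiv0$ be real-analytic near $\overline D$. For $\kappa>0$ let $v$ be the outgoing solution of $\Delta v+\kappa^2\mathfrak nv=s1_D$, with far-field pattern $v^\infty$.

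\begin{theorem}[Non-radiating sources]\label{source}
If $v^\infty=0$, then $\partial D$ has only finitely many non-analytic points and none of them is smooth. Each of them at which $|s|+|\nabla s|>0$ is logarithmic of type $(k,1)$ for some $k$.
\end{theorem}

\subsection{Absence and presence of non-scattering energies}
Let $q=1$ in $D^e$, and let $q|_D\not\equiv1$ be the restriction of a real-valued analytic function defined near $\overline D$, again written $q$. (Absorbing media always scatter, by Green's formula; see \cite{CV2}.) An incoming wave is a solution $u^{in}\not\equiv0$ of $\Delta u^{in}+\kappa^2u^{in}=0$ in a connected neighbourhood of $\overline D$. The total field $u=u^{in}+u^{sc}$ solves $\Delta u+\kappa^2qu=0$, with $u^{sc}$ outgoing.

We say that $u$ \emph{extends across} $O\in\partial D$ if $u|_{D^e}$ has an analytic continuation to a neighbourhood of $O$. If $u^{in}$ is not scattered, that is, if its far-field pattern is zero, then by Rellich's lemma $u$ extends across every boundary point.

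\begin{theorem}[Smooth non-analytic points always scatter]\label{smooth}
If $u$ extends across $O$, then $\partial D$ is analytic in a punctured neighbourhood of $O$, and $O$ is either analytic or not smooth. Hence $D$ scatters every incoming wave if $\partial D$ has a smooth non-analytic point, or infinitely many non-analytic points.
\end{theorem}

Here both $q-1$ and $u^{in}$ may vanish at $O$ to any order. The next result uses the condition imposed in \cite{LHY}:
\begin{equation}\label{H}
q(O)\ne1,\quad\text{or $\partial D$ has a tangent line at $O$, with direction $\tau$, and }\partial_\tau q(O)\ne0 .
\end{equation}

\begin{theorem}[Classification]\label{class}
If \eqref{H} holds and $u$ extends across $O$, then $O$ is analytic or logarithmic. In particular $\partial D$ is $C^1$ near $O$.
\end{theorem}

For an unscattered wave, the proof also shows that $\partial D$ is tangent at a logarithmic point to a nodal curve of $u_0$, where $u_0\not\equiv0$ is the real or imaginary part of $u^{in}$. The number $m$ is the order of vanishing of $(q-1)u_0$ there.

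\begin{corollary}\label{weak}
Let $O$ be weakly singular of order $k$ and satisfy \eqref{H}. If one of the two arcs meeting at $O$ is $C^{2k-1}$ up to $O$, then $D$ scatters every incoming wave, and $u$ never extends across $O$.
\end{corollary}

The main scattering theorem of \cite{LHY} is the case of two analytic arcs. One would like to conclude that \emph{every} non-analytic point scatters every wave. This is false.

\begin{theorem}[Weakly singular points need not scatter]\label{example}
For every $k\ge2$ there are a domain $D$, arbitrarily $C^1$-close to the unit disc, a constant index $q>1$, a wavenumber $\kappa>0$ and a Herglotz wave
\[
u^{in}=J_0(\kappa r)+\sum_{j=1}^{2k}c_jJ_{6j}(\kappa r)\cos 6j\theta
\]
which is not scattered, such that $\partial D$ is analytic except at twelve logarithmic points of type $(k,1)$.
\end{theorem}

Thus smoothness in Theorem \ref{smooth} cannot be replaced by any finite differentiability, and $2k-1$ in Corollary \ref{weak} cannot be replaced by $2k-2$. Local uniqueness with one incoming wave follows as in \cite{LHY}.

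\begin{theorem}\label{unique}
Let $(D_j,q_j)$, $j=1,2$, be as above, and let $O\in\partial D_2\setminus\overline{D_1}$ lie on the boundary of the unbounded component of $\R^2\setminus\overline{D_1\cup D_2}$. Suppose that $O$ is not analytic, and that either $O$ is smooth, or $O$ is not logarithmic and $q_2$ satisfies \eqref{H}. Then no incoming wave produces the same far-field pattern for the two media.
\end{theorem}

We now compare with earlier work. Cakoni and Vogelius \cite{CV1} proved that a non-scattering Lipschitz boundary is analytic wherever $(q-1)u^{in}\ne0$; see also \cite{SS1} and the survey \cite{CV2}. Theorem \ref{example} shows that their condition on $u^{in}$ cannot be removed, and Theorem \ref{class} says what holds without it. Salo and Shahgholian \cite{SS2} allowed $u^{in}$ to vanish and the non-zero contrast to be merely H\"older continuous. They obtained $C^1$ regularity for planar domains assumed to be convex or piecewise $C^1$.

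For the planar model problem $\Delta u=x_11_D$, $u=0$ outside a Lipschitz domain $D$, they asked whether blow-ups are unique, whether $\partial D$ is $C^1$, and whether it is then $C^{1,\alpha}$, smooth or analytic. Lemma \ref{L2} below gives $C^1$ regularity, for $x_1$ and for every non-zero harmonic polynomial. Every blow-up therefore has zero Cauchy data on the tangent line, and so is unique. Section \ref{model} answers the last question in the negative. Failure of $C^{1,\alpha}$ regularity was found earlier by Yeressian \cite{Y} for the obstacle problem with force $|x_1|$. Non-circular inclusions that do not scatter a radial wave were constructed by Cakoni and Levitin \cite{CL}; the point of Theorem \ref{example} is the singularity.

Our tools are classical: the Riemann function as used by Vekua and Lewy \cite{V1,L}, the similarity principle of Bers and Vekua \cite{V2}, and Schwarz functions. Sakai's theorem \cite{S} is the model for such a classification, and Vardakis and Volberg \cite{VV} studied related boundary identities for holomorphic functions. The method is planar. We do not settle higher dimensions or non-analytic indices, and points with $k=1$ are constructed only for the local model problem.

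Section \ref{sec2} proves Theorems \ref{smooth}, \ref{class} and \ref{unique}. Section \ref{sec3} contains the examples, and Section \ref{sec4} deals with sources. An elementary lemma is proved in the Appendix.

\section{Non-logarithmic singular points always scatter}\label{sec2}

\subsection{Proofs of Theorems \ref{smooth}, \ref{class} and \ref{unique}}
Write $z=x+iy$. Let $g$ be Lipschitz with $g(0)=0$, let $\Gamma$ be its graph, and put
\[
\Omega=\{|x|<r,\ g(x)<y<g(x)+r\},\qquad \Gamma^\pm=\Gamma\cap\{\pm x>0\}.
\]
All statements in this section are local at $0$, and $r$ is decreased when necessary. Let $Q$ and $F\not\equiv0$ be real-valued and analytic near $0$. We study real solutions $w\in C^1(\overline\Omega)$ of
\begin{equation}\label{P}
\Delta w+Qw=F\ \text{ in }\Omega,\qquad w=|\nabla w|=0\ \text{ on }\Gamma .
\end{equation}
Extended by zero across $\Gamma$, $w$ has bounded Laplacian, so $\nabla w$ is H\"older continuous. Let $F_m$, of degree $m$, be the lowest homogeneous part of $F$.

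\begin{lemma}\label{L1}
If \eqref{P} has a solution, then $\Gamma$ is analytic in a punctured neighbourhood of $0$. It is analytic at $0$ if $F(0)\ne0$, or if $0$ is a smooth point.
\end{lemma}

\begin{lemma}\label{L2}
Suppose that \eqref{P} has a solution.
\begin{itemize}
\item[(a)] If $F_m$ is harmonic, then $\Gamma$ has a tangent line at $0$.
\item[(b)] Suppose that $\Gamma$ has a tangent line at $0$, taken as the $x$-axis, and that $y^2$ does not divide $F_m$. Then $0$ is analytic or logarithmic of type $(k,m)$ for some $k$. In the latter case $F$ vanishes on an analytic curve $y=\gamma(x)$ tangent to $\Gamma$, and \eqref{logk} holds with this $\gamma$ if $k\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{smooth}, \ref{class}, \ref{unique} and Corollary \ref{weak}]
Let $\tilde u$ be the continuation of $u|_{D^e}$ across $O$. It solves the Helmholtz equation, and $\tilde u\not\equiv0$. Indeed, otherwise $u=0$ near $\overline D$ by unique continuation; then $u^{sc}$ is an entire outgoing solution, so that $u^{sc}=0$ and $u^{in}=0$. Let $u_0\not\equiv0$ be the real or imaginary part of $\tilde u$. Since $u\in C^1$, the corresponding part of $u-\tilde u$ solves \eqref{P} with
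\[
Q=\kappa^2q,\qquad F=\kappa^2(1-q)u_0\not\equiv0 .
\]
Lemma \ref{L1} and the compactness of $\partial D$ give Theorem \ref{smooth}.

The lowest homogeneous part of $u_0$ is harmonic, so it has no repeated linear factor. Under \eqref{H}, $F_m$ is this polynomial times either a constant or a linear form which does not vanish on the tangent line. Lemma \ref{L2} now gives Theorem \ref{class}. In Corollary \ref{weak}, $O$ would have to be logarithmic with the same $k$, and \eqref{logk} is incompatible with a $C^{2k-1}$ arc.

If the far-field patterns in Theorem \ref{unique} agree, then $u_1=u_2$ in $D_2^e$ near $O$. As $u_1$ is analytic at $O$, $u_2$ extends across $O$. This contradicts Theorem \ref{smooth} or Theorem \ref{class}.
\end{proof}

\subsection{Auxiliary lemmata}
The letters $c,C,A,\alpha$ in estimates denote varying positive constants. Let $\phi$ map the upper half-plane conformally onto $\Omega$, with $\phi(0)=0$. Since $\Omega$ is Lipschitz, $\phi$ and $\phi^{-1}$ are H\"older continuous near $0$ up to the boundary \cite{Po}, and $\arg\phi$ is bounded. A holomorphic substitution $z=z(\xi)$ preserves the form of \eqref{P}, multiplying $Q$ and $F$ by $|z'(\xi)|^2$.

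Let $U$ be a small closed upper half-disc with its centre $0$ removed. Let $\HH$ be the class of functions which are continuous on $U$, holomorphic inside, and $O(|t|^{-A})$ for some $A$. A function on $U$ or on $U\cap\R$ is \emph{tame} if it is $O(|t|^{-A})$ and
\[
|f(t)-f(t')|\le C|t|^{-A}|t-t'|^\alpha\qquad\text{for }|t-t'|\le|t|/2 .
\]
Both notions are transferred to $\overline\Omega\setminus\{0\}$ by $\phi$.

\begin{lemma}\label{half}
\begin{itemize}
\item[(a)] If $f\in\HH$ has finite limits as $t\to0\pm$ along $\R$, they are equal, and $f$ tends to this value in $U$.
\item[(b)] If $f\in\HH$ is real on $\R$, it extends meromorphically across $0$.
\item[(c)] If $b$ is real, bounded and tame on $U\cap\R$, there is a tame $\psi\in\HH$ with $\im\psi=b$ on $\R$ near $0$ and $\psi=O(\log|t|)$. If $b\to0$, then $\psi=o(\log|t|)$ and $\im\psi\to0$. If $b=O(|t|^\alpha)$, then $\psi$ has a real limit at $0$.
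\item[(d)] If $f\in\HH$ is tame, $n$ is an integer and $t^{-n}\im f\to b_\pm$ as $t\to0\pm$, then for a real Laurent polynomial $p$,
\[
f(t)=p(t)+\Big(\frac{b_--b_+}{\pi}+o(1)\Big)t^n\log t\qquad\text{in }U .
\]
\end{itemize}
\end{lemma}

A \emph{half-branch} is the image of $[0,\epsilon)$ under a non-constant holomorphic germ fixing $0$. We use two standard facts about a real-analytic germ $f\not\equiv0$ in the plane with $f(0)=0$ (see \cite{BM}). Its zero set is $\{0\}$ or a finite union of half-branches meeting only at $0$. Moreover $|f|\ge c\operatorname{dist}(\cdot,\{f=0\})^A$ ({\L}ojasiewicz's inequality).

Fix a real analytic solution $a$ of $\Delta a+Qa=0$ near $0$ with $a(0)=1$.

\begin{lemma}\label{factor}
Let $W$ be a real analytic solution of $\Delta W+QW=F$ in a full neighbourhood of $0$, and put $\Xi=aW_z-a_zW$. Then $\Xi\not\equiv0$. Either $\Xi=0$ on $\Gamma$, or there are a tame $G\in\HH$ and a H\"older function $\omega$ with $\omega(0)=0$ such that
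\[
\Xi=e^\omega G\ \text{ on }\Gamma,\qquad |G|\ge c|z|^A\ \text{ in }\overline\Omega .
\]
This holds for any Jordan domain $\Omega$ for which, near $0$, $\phi$ is H\"older continuous, $|\phi|\ge c|t|^A$, and $\arg\phi$ is bounded.
\end{lemma}

\begin{proof}
If $\Xi=a^2(W/a)_z$ vanished identically, $W$ would be a multiple of $a$, and $F$ would be zero.

The function $v=W-w$ solves $\Delta v+Qv=0$. Hence $E=av_z-a_zv$ satisfies $aE_{\bar z}=a_{\bar z}E-a_z\overline E$ in $\Omega$, and $E=\Xi$ on $\Gamma$. Let $\omega$ be the Cauchy transform of the bounded function $1_\Omega E_{\bar z}/E$ (taken as $0$ where $E=0$), minus its value at $0$. Then $\omega$ is H\"older continuous, and $G=e^{-\omega}E$ is holomorphic in $\Omega$ and continuous up to $\Gamma$.

Write $\Xi=\rho\,\Xi_0$, where $\rho$ is a greatest common divisor of $\re\Xi$ and $\im\Xi$ in the factorial ring $\R\{x,y\}$. Coprime germs have no common zeros in a punctured neighbourhood of $0$, so $|\Xi_0|\ge c|z|^A$. Let $\vartheta$ be a continuous argument of $\Xi_0$ on the universal cover of the punctured disc. It is bounded wherever $\arg z$ is bounded. Indeed, unless $\im\Xi_0\equiv0$, the zeros of $\im\Xi_0$ cut such a region into finitely many sectors, and on each of them $\vartheta$ varies by at most $\pi$.

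Thus $b=(\vartheta-\im\omega)\circ\phi$ is bounded and tame on $U\cap\R$. Take $\psi$ from Lemma \ref{half}(c). Then $J=e^{-\psi}\,G\circ\phi\in\HH$ is real on $\R$, so it is meromorphic at $0$. If $J\equiv0$, then $\Xi=0$ on $\Gamma$. Otherwise $G\circ\phi=Je^\psi$ is tame and bounded below by a power of $|t|$, hence by a power of $|z|$.
\end{proof}

\begin{lemma}\label{sep}
Either $\Gamma^+$ and $\Gamma^-$ are half-branches with the origin removed, or for every half-branch $\Lambda$ we have $\operatorname{dist}(z,\Lambda)\ge c|z|^A$ on $\Gamma$. In the second case also $|F|\ge c|z|^A$ on $\Gamma$.
\end{lemma}

\begin{proof}
Parametrize $\Lambda$ by $z=\varrho(\xi)^p$, $\xi\ge0$, where $\varrho$ is biholomorphic at $0$. This map has $p$ inverse branches $\xi_j(z)=\varrho^{-1}(e^{2\pi ij/p}z^{1/p})$ on $\overline\Omega$. Each carries \eqref{P} to a problem of the same form, on a Jordan domain to which Lemma \ref{factor} applies. Let $W$ be the Cauchy--Kovalevskaya solution of the transformed equation with zero Cauchy data on the real axis. Then $|\Xi|\le C|\im\xi|$.

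If $\Xi=0$ on some $\xi_j(\Gamma)$, the connected sets $\xi_j(\Gamma^\pm)$ lie in a proper analytic set, and the first alternative holds. Otherwise $|\im\xi_j(z)|\ge c|z|^A$ on $\Gamma$ for all $j$. For real $\xi$ it follows that
\[
|z-\varrho(\xi)^p|=\prod_j|\varrho(\xi_j(z))-\varrho(\xi)|\ge c|z|^{pA}.
\]
The last assertion follows from {\L}ojasiewicz's inequality for $F$.
\end{proof}

From now on $F(z,\zeta)$ denotes the holomorphic function for which $F(z,\bar z)$ is the given $F$, and similarly for $Q$. Integrals $\int_0^z$ are taken along $\Gamma$ and then vertically. The length of this path up to any of its points $\xi$ is at most $C|\xi|$, and $|\xi|\le C|z|$. After a biholomorphic change of variable we use the images of these paths.

Let $R(\xi,\zeta;z)$ be the Riemann function, that is, the holomorphic solution near the origin of $R=1-\frac14\int_z^\xi\!\int_0^\zeta QR$. It is obtained by Picard iteration and satisfies
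\[
4R_{\xi\zeta}+QR=0,\qquad R(z,\zeta;z)=1 .
\]
Given a holomorphic germ $\sigma$ with $\sigma(0)=0$, put
\[
\mathcal A(z,e)=\int_0^eF(z,\sigma(z)+\tau)\,d\tau,\qquad
\mathcal B(z,\xi,e)=\int_0^eF(\xi,\sigma(\xi)+\tau)R_z(\xi,\sigma(\xi)+\tau;z)\,d\tau .
\]

\begin{lemma}\label{volterra}
There is a H\"older continuous $H\in\HH$ such that $e(z):=\bar z-\sigma(z)$ satisfies
\begin{equation}\label{V}
\mathcal A(z,e(z))+\int_0^z\mathcal B(z,\xi,e(\xi))\,d\xi=H(z)\qquad\text{on }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $K(\xi,\zeta;z)=\int_{\sigma(\xi)}^\zeta F(\xi,\tau)R(\xi,\tau;z)\,d\tau$. For fixed $z$ consider on $\Omega$ the form
\[
\varpi_z=(K-4w_\xi R)\,d\xi-4wR_\zeta\,d\bar\xi,\qquad \zeta=\bar\xi .
\]
It is closed, because $\partial_{\bar\xi}(K-4w_\xi R)$ and $\partial_\xi(-4wR_\zeta)$ both equal $QwR-4w_\xi R_\zeta$. Its coefficients are continuous up to $\Gamma$, so $h(z)=\int_0^z\varpi_z$ is independent of the path. Since $h_{\bar z}=-4wR_\zeta(z,\bar z;z)=0$, the function
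\[
H=h'=K(z,\bar z;z)-4w_z+\int_0^z\partial_z\varpi_z
\]
is holomorphic. It is H\"older continuous up to $\Gamma$, where the terms containing $w$ vanish. This gives \eqref{V}.
\end{proof}

\begin{lemma}\label{schwarz}
Let $\mu,M\in\HH$ be tame and zero-free, with $\mu$ bounded and $|M|=|z|^{n+o(1)}$, $n\ge0$. Suppose that, as $z\to0$,
\[
\frac{\mu(z)F(z,\sigma(z)+\mu(z)\epsilon)}{M(z)}\to f_0(\epsilon)\quad\text{uniformly for }|\epsilon|\le\rho,
\qquad \frac{e}{\mu}\to\epsilon_\pm\quad\text{along }\Gamma^\pm,
\]
where $|\epsilon_\pm|<\rho$ and $f_0(\epsilon_\pm)\ne0$. Then there are tame $e_\pm\in\HH$ which solve \eqref{V} throughout $\overline\Omega$ and satisfy $e_\pm/\mu\to\epsilon_\pm$ and $e_\pm=e$ on $\Gamma^\pm$. If $\epsilon_+=\epsilon_-$, then $\Gamma$ is analytic at $0$.
\end{lemma}

\begin{proof}
For $|\epsilon|\le\rho$ we have $\mathcal A(z,\mu\epsilon)/M\to A_0(\epsilon):=\int_0^\epsilon f_0$. The function $\mathcal B(z,\xi,\mu(\xi)\epsilon)$ and its $\epsilon$-derivative are $O(|M(\xi)|)$, and $\int_0^z|M||d\xi|=o(|M(z)|)$. By \eqref{V}, $H/M\to A_0(\epsilon_\pm)$ along $\Gamma^\pm$. By Lemma \ref{half}(a), these two limits agree and are attained in $\overline\Omega$. Consider
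\[
(T\epsilon)(z)=\epsilon(z)-\frac{\mathcal A(z,\mu\epsilon)+\int_0^z\mathcal B(z,\xi,\mu\epsilon)\,d\xi-H(z)}{f_0(\epsilon_+)M(z)} .
\]
Choose $\delta$ so that $|1-f_0/f_0(\epsilon_+)|<1/4$ on $|\epsilon-\epsilon_+|\le\delta$. For small $r$, $T$ has Lipschitz constant at most $1/2$ on $\{\epsilon\in\HH:\sup|\epsilon-\epsilon_+|\le\delta\}$. Also $T\epsilon_+-\epsilon_+\to0$ as $z\to0$. Hence $T$ has a unique fixed point $\epsilon$ in this set, and shrinking $r$ shows that $\epsilon\to\epsilon_+$.

The integral term is Lipschitz in $z$, and $H$, $\mu$, $1/M$ are tame. Subtracting the fixed point equation at two points therefore shows that $\epsilon$ is tame. The same formula defines a contraction on continuous functions on $\Gamma^+$, with fixed point $e/\mu$. So $e_+=\mu\epsilon$ equals $e$ on $\Gamma^+$. The function $e_-$ is constructed in the same way.

If $\epsilon_+=\epsilon_-$, then $e_+=e_-$, and $S=\sigma+e_+$ equals $\bar z$ on $\Gamma$. By Lemma \ref{half}(a) it is continuous at $0$. The formula $\phi(t)=\overline{S(\phi(\bar t))}$ continues $\phi$ holomorphically across the real axis. Since $\phi$ maps a half-disc injectively into a Lipschitz domain, $\phi'(0)\ne0$. Thus $\Gamma$ is analytic at $0$.
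\end{proof}

\subsection{Proof of Lemma \ref{L1}}
\textbf{Step 1.} If $F(0)\ne0$, apply Lemma \ref{schwarz} with $\sigma=0$, $\mu=M=1$, $\epsilon_\pm=0$ and $\rho$ small. This recovers the planar case of the result of \cite{CV1}.

\medskip\noindent\textbf{Step 2.} Suppose that the first alternative of Lemma \ref{sep} holds. Then $\Gamma^\pm$ are analytic, and $g$ is a convergent Puiseux series on each side of $0$. If $0$ is smooth, both series coincide with the Taylor series of $g$, so $g$ is analytic.

\medskip\noindent\textbf{Step 3.} Otherwise $|F|\ge c|z|^A$ on $\Gamma$, and Step 1 applies at all points of $\Gamma\setminus\{0\}$ near $0$. Suppose that $0$ is smooth. Formal inversion of $z=x+ig(x)$ gives, for any $N$, a polynomial $\sigma$ with $\bar z-\sigma(z)=O(|z|^{N+1})$ on $\Gamma$. Take $N\ge A+1$. Then $F(z,\sigma(z))=\beta z^d+O(z^{d+1})$ with $\beta\ne0$ and $d\le A$. Lemma \ref{schwarz} applies with
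\[
\mu=z^{d+1},\qquad M=z^{2d+1},\qquad f_0\equiv\beta,\qquad\epsilon_\pm=0,
\]
so $\Gamma$ is analytic at $0$.\hfill$\Box$

\subsection{Proof of Lemma \ref{L2}(a)}
By Lemma \ref{L1} we may assume $m\ge1$. By Lemma \ref{sep}, either $\Gamma^\pm$ are half-branches, or each ray from $0$ avoids them near $0$. In both cases the bounded function $\arg z$ has limits $\theta_\pm$ along $\Gamma^\pm$. Since $\Omega$ is Lipschitz, $0<\theta_--\theta_+<2\pi$.

Write $F_m(z,\zeta)=\beta z^m+\bar\beta\zeta^m$ and $s_\pm=e^{-2i\theta_\pm}$, and use \eqref{V} with $\sigma=0$. The integral term is $O(|z|^{m+2})$, so
\[
\frac{H}{z^{m+1}}\to\beta s_\pm+\frac{\bar\beta s_\pm^{m+1}}{m+1}\qquad\text{along }\Gamma^\pm .
\]
The two limits agree by Lemma \ref{half}(a), whence $|s_+^{m+1}-s_-^{m+1}|=(m+1)|s_+-s_-|$. For unimodular numbers this forces $s_+=s_-$. Therefore $\theta_--\theta_+=\pi$.\hfill$\Box$

\subsection{Proof of Lemma \ref{L2}(b)}
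Rotate so that $\arg z\to0$ on $\Gamma^+$ and $\arg z\to\pi$ on $\Gamma^-$. Take $\sigma(z)=z$, so that $e=-2iy$. If $F_m$ does not vanish on the real axis, Lemma \ref{schwarz} applies with $\mu=z$, $M=z^{m+1}$, $f_0(\epsilon)=F_m(1,1+\epsilon)$ and $\epsilon_\pm=0$. Then $0$ is analytic.

Otherwise $y$ is a simple factor of $F_m$. In real variables, apply the implicit function theorem to $x^{-m}F(x,xs)$ at $x=s=0$. It gives a nodal curve $y=\gamma(x)$ of $F$ with $\gamma(0)=\gamma'(0)=0$. We straighten this curve by the conformal map $\xi\mapsto\xi+i\gamma(\xi)$ and keep the letter $z$ for the new variable. Now
\begin{equation}\label{Fform}
F=y\widetilde F,\qquad \widetilde F=\beta x^{m-1}+\beta'x^{m-2}y+\cdots,\qquad\beta\neq0,
\end{equation}
where $\widetilde F$ vanishes to order $m-1$, the numbers $\beta,\beta'$ are real, and $\beta'=0$ if $m=1$. We may assume that $\Gamma$ is not the real axis near $0$.

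\medskip\noindent\textbf{Step 1: the order $k$.} Let $W$ be the analytic solution of $\Delta W+QW=F$ with zero Cauchy data on the real axis. It vanishes to order $m+2$ at $0$, and $W=y^3\widetilde W$ with $6\widetilde W(x,0)=\widetilde F(x,0)$. Hence
\[
\Xi=-\tfrac{i\beta}{4}z^{m-1}y^2\big(1+O(|z|+|y/z|)\big).
\]
Since $y/z\to0$ on $\Gamma$, the second alternative of Lemma \ref{factor} holds. So $N=4iG/(\beta z^{m-1})\in\HH$ is zero-free, and on $\Gamma$
\[
N=y^2E_0,\qquad E_0\ \text{tame},\qquad E_0=1+O(|z|^\alpha+|y/z|).
\]
Apply Lemma \ref{half}(c) to $b=\arg E_0\circ\phi$. The function $e^{-\psi}N\circ\phi$ is meromorphic at $0$ and positive on both real half-axes, so it has even order $2k$. Hence $N=\mu^2$, where
\[
\mu\circ\phi=t^ke^{\psi_1},\qquad \text{and likewise}\qquad \phi=te^{\psi_0},\qquad \psi_j=o(\log|t|),\quad\im\psi_j\to0 .
\]
The statement on $\phi$ follows from Lemma \ref{half}(b),(c) with $b=\arg(\phi/t)$. On $\Gamma$ we have $y^2/\mu^2\to1$ and $y/z\to0$. Thus $k\ge1$, and $\mu/z\to0$ in $\overline\Omega$ by Lemma \ref{half}(a).

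Lemma \ref{schwarz} now applies with $M=z^{m-1}\mu^2$, $f_0(\epsilon)=i\beta\epsilon/2$ and $\epsilon_\pm\in\{2i,-2i\}$. If $\epsilon_+=\epsilon_-$, then $0$ is analytic. Assume from now on that $\epsilon_-=-\epsilon_+$. The functions $y_\pm=\frac i2e_\pm\in\HH$ satisfy $y_\pm=y$ on $\Gamma^\pm$ and $y_-/y_+\to-1$, and $y_+/\mu$ tends to $1$ or to $-1$.

\medskip\noindent\textbf{Step 2: comparison of $y_+$ and $y_-$.} The point $(z,\zeta)=(z,z-2i\eta)$ has Cartesian coordinates $(z-i\eta,\eta)$. Put $\ell=-\frac23\big(\beta'/\beta-i(m-1)\big)$. For $\eta/z\to0$ and $\eta/\xi\to0$ respectively, \eqref{Fform} gives
\begin{align*}
\mathcal A(z,-2i\eta)&=-i\beta z^{m-1}\eta^2\big(a_0(z)-(\ell+o(1))\eta/z\big),\\
\mathcal B(z,\xi,-2i\eta)&=\xi^{m-1}\eta^2\big(a_1(z,\xi)+O(|\eta/\xi|)\big),
\end{align*}
where $a_0,a_1$ are holomorphic and $a_0(0)=1$. Subtract the equations \eqref{V} for $e_+$ and $e_-$. For $d=z^{m-1}(y_+^2-y_-^2)$ we obtain
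\[
a_0d=(2\ell+o(1))z^{m-2}y_+^3+O\Big(\int_0^z\big(|d|+|\xi^{m-2}\mu^3|\big)|d\xi|\Big).
\]
Here $|z^{m-2}\mu^3|=|z|^{m-2+3k+o(1)}$. Start from the boundedness of $d$ and insert each estimate into the integral. The exponent improves by one each time, until $|d|\le|z|^{m-2+3k-o(1)}$. The integral is then $o(|z^{m-2}\mu^3|)$. Dividing by $z^{m-1}(y_+-y_-)$, we get
\begin{equation}\label{sum}
y_++y_-=(\ell+o(1))\,y_+^2/z\quad\text{in }\overline\Omega,\qquad \nu:=\im\ell=\tfrac23(m-1).
\end{equation}

Write $f=y_+\circ\phi$, and $\phi=X+iY$ on the real axis. By \eqref{sum},
\begin{equation}\label{bv}
f=Y\quad(t>0),\qquad f=-Y+(\ell+o(1))Y^2/X\quad(t<0).
\end{equation}
The functions $f$ and $\phi-if$ are real for $t>0$. By reflection they continue $Y$ and $X$ holomorphically from $t>0$ to the right half of a disc. In the same way $y_-\circ\phi$ and $\phi-iy_-\circ\phi$ continue $Y$ and $X$ from $t<0$ to the left half.

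\medskip\noindent\textbf{Step 3: the case $k\ge2$.} Now $y/z=O(|t|^{1/2})$ on $\Gamma$, so $\psi_0$ and $\psi_1$ have real limits by Lemma \ref{half}(c). After rescaling $t$ we have $\phi\sim t$ and $f\sim ct^k$, with $c$ real and non-zero. By \eqref{bv}, Lemma \ref{half}(d) applies to $f$ with $n=2k-1$, $b_+=0$, $b_-=\nu c^2$. It also applies to $\phi$ with $n=k$, $b_\pm=\pm c$. In the right and left half-discs we therefore have
\[
X=p_1(t)-\Big(\frac{2c}\pi+o(1)\Big)t^k\log(\pm t),\qquad
\pm Y=p_0(t)+\Big(\frac{\nu c^2}\pi+o(1)\Big)t^{2k-1}\log(\pm t).
\]
The real polynomials $p_1=t+\cdots$ and $p_0=ct^k+\cdots$ are the same on both sides, by \eqref{sum}. Inverting the first relation gives $t=p_1^{-1}(X)+(2c/\pi+o(1))X^k\log(\pm X)$. Hence, in sectors around the two real half-axes,
\[
\pm Y=p_0(p_1^{-1}(X))+\Big(\frac{(2k+\nu)c^2}{\pi}+o(1)\Big)X^{2k-1}\log(\pm X).
\]
The original Cartesian coordinates are analytic functions of $(X,Y)$ with
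\[
x=X+O(XY),\qquad y-\gamma(x)=(1+\gamma'(X)^2)Y+O(Y^2).
\]
Passing to them changes only the polynomial part, up to $O(x^{2k})$, and preserves its lowest term. This proves \eqref{logk} in sectors. Cauchy's estimates for the remainder give the one-sided $C^{2k-2}$ regularity.

\medskip\noindent\textbf{Step 4: the case $k=1$.} The function $\phi/f\in\HH$ is tame and has modulus $|t|^{o(1)}$. By \eqref{bv}, its imaginary part equals $1$ for $t>0$, while for $t<0$
\[
\im\frac\phi f=\frac{Y\re f-X\im f}{|f|^2}\to-1-\nu .
\]
Apply Lemma \ref{half}(d) with $n=0$. The Laurent polynomial has no pole, so
\[
\frac\phi f\sim\frac{2+\nu}{\pi}\log\frac1{|t|}\sim\frac{2(m+2)}{3\pi}\log\frac1{|\phi|}.
\]
Since $Y\sim\sgn(t)f$, $X\sim\phi$ and $\gamma=O(x^2)$, this is \eqref{log1}.

Finally, on each half-disc the continuation $X+iY$ of $\phi$ satisfies $\arg(X/t)\to0$ and $Y/X\to0$. Thus $\im\log(\phi/t)\to0$ there. The gradient estimate for harmonic functions gives $t\phi'/\phi\to1$ as $t\to0\pm$. So $\arg\phi'\to0$, and $\Gamma$ is $C^1$.

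In both cases $\Gamma\setminus\{0\}$ is analytic by Lemma \ref{L1}.\hfill$\Box$

\section{Logarithmic points need not scatter}\label{sec3}

\subsection{The model problem}\label{model}
For $k\ge1$ let
\[
\phi(t)=t-\frac2\pi t^k\Big(\log t-\frac{i\pi}2\Big),\qquad \im t\ge0 .
\]
Since $\arg\phi'\to0$, $\phi$ is injective on a small half-disc and maps its diameter onto a $C^1$ arc $\Gamma$. On this arc $y=\sgn(t)t^k$. Define
\[
w=\frac{y^3}6-\frac12\im\int_0^t\tau^{2k}\phi'(\tau)\,d\tau,\qquad z=\phi(t).
\]
Then $\Delta w=y$ and $4iw_z=y^2-t^{2k}$. So $\nabla w=0$ on $\Gamma$, and $w=0$ there because $w(0)=0$. The origin is a logarithmic point of type $(k,1)$. For $k=1$ this gives a $C^1$ free boundary which is not $C^{1,\alpha}$ for any $\alpha>0$. A rotation and a dilation turn it into a solution of the problem posed in \cite{SS2}.

The example works because the boundary condition sees only the \emph{square} of the distance to the nodal line. We now use the same mechanism near a nodal circle.

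\subsection{Proof of Theorem \ref{example}}
Let $\kappa<\lambda_0$ be the first two positive zeros of $J_0$, and let $L=6$. Since $\lambda_0<L$, we have $J_n>0$ on $(0,\lambda_0]$ for all $n\ge L$. Let $\mathcal G$ be the group generated by $z\mapsto\bar z$ and $z\mapsto e^{2\pi i/L}z$. Write $\D$ for the unit disc and $\T$ for its boundary. For small $c=(c_0,\dots,c_{2k})\in\R^{2k+1}$ put
\[
\lambda=\lambda_0+c_0,\qquad u_c=J_0(\kappa r)+\sum_{j=1}^{2k}c_jJ_{jL}(\kappa r)\cos jL\theta,\qquad F_c=(\kappa^2-\lambda^2)u_c .
\]
It suffices to find $c$, $D$ and $w\in C^1(\overline D)$ with $\Delta w+\lambda^2w=F_c$ in $D$ and $w=|\nabla w|=0$ on $\partial D$. Then $u_c+w1_D$ is the total field for $q=\lambda^2/\kappa^2$ and $u^{in}=u_c$.

\medskip\noindent\textbf{Step 1: straightening the nodal curve.} There is a conformal map $\Phi_c$ of a fixed neighbourhood of $\overline\D$, commuting with $\mathcal G$ and analytic in $c$, such that $\Phi_0=\mathrm{id}$ and $u_c\circ\Phi_c=0$ on $\T$. To see this, write $\Phi_c=ze^{\varphi}$ with $\varphi=\sum_{j\ge0}\varphi_jz^{jL}$, $\varphi_j\in\R$. Apply the implicit function theorem in the Banach algebra of series $\sum b_ne^{in\theta}$ with $\sum|b_n|2^{|n|}<\infty$. The linearization $\varphi\mapsto\kappa J_0'(\kappa)\re\varphi$ is an isomorphism onto its real $\mathcal G$-invariant elements.

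The equation for $w$ pulls back to $\Delta w+Q_cw=\widetilde F_c$, where $Q_c=\lambda^2|\Phi_c'|^2$ and $\widetilde F_c=|\Phi_c'|^2F_c\circ\Phi_c$. Let $W_c$ be its analytic solution near $\T$ with zero Cauchy data on $\T$. It depends analytically on $c$. Since $\widetilde F_c=0$ on $\T$,
\[
\partial_zW_c=(\log|z|)^2\,\Theta_c(z),\qquad \Theta_0=d\bar z\ \text{ on }\T,\qquad d=\tfrac14\partial_rF_0(1)\ne0,
\]
with $\Theta_c$ analytic in $(c,z)$. The function $W_0$ is a linear combination of $J_0(\lambda_0r)$ and $J_0(\kappa r)$, so it is defined everywhere. Take a radial cut-off $\eta$, equal to $1$ near $\T$ and supported where the $W_c$ are defined. Put
\[
\widetilde W_c=W_0+\eta(W_c-W_0),\qquad G_c=(\Delta+Q_c)\widetilde W_c-\widetilde F_c .
\]
Then $G_c$ vanishes in a fixed neighbourhood of $\T$, and $G_0=0$. Let $G'c$ be the derivative of $G_c$ at $0$ in the direction $c$.

Set $U_n=J_n(\lambda r)\cos n\theta$. Green's formula gives $\int_\D G_c\,U_n\circ\Phi_c=-\int_{\Phi_c(\D)}F_cU_n$. Differentiate this at $c=0$. The variation of the domain does not contribute, because $F_0=0$ on $\T$. We find, with $\lambda=\lambda_0$,
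\begin{equation}\label{moments}
\int_\D(G'c)\,U_{jL}=d_jc_j\quad(0\le j\le2k),\qquad \int_\D(G'c)\,U_{jL}=0\quad(j>2k),
\end{equation}
where
\[
d_0=2\pi\kappa J_1(\kappa)J_1(\lambda_0)\ne0,\qquad d_j=\pi(\lambda_0^2-\kappa^2)\int_0^1J_{jL}(\kappa r)J_{jL}(\lambda_0r)\,r\,dr>0\quad(j\ge1).
\]
For $d_0$ we used $(\kappa^2-\lambda^2)\int_0^1J_0(\kappa r)J_0(\lambda r)r\,dr=\kappa J_1(\kappa)J_0(\lambda)$.

\medskip\noindent\textbf{Step 2: a system without loss of derivatives.} Put
\[
\chi(\theta)=|\cos L\theta|\cos^{k-1}L\theta\in C^{1,1}(\T),\qquad M(t)=\Big(\frac{t^{2L}+1}2\Big)^{2k}.
\]
Then $M=t^{2kL}\chi^2$ on $\T$. The twelve zeros $\tau_j$ of $M$ form a single $\mathcal G$-orbit. Fix $\alpha\in(0,1)$. The unknowns are
\begin{itemize}
\item $c\in\R^{2k+1}$;
\item a real $\mathcal G$-invariant function $Z\in C^{1,\alpha}(\T)$;
\item a complex function $P\in C^{1,\alpha}(\overline\D)$ with $P(\bar t)=\overline{P(t)}$ and $e^{2\pi i/L}P(e^{2\pi i/L}t)=P(t)$.
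\end{itemize}
For $Z>0$ and small real $\delta$ define
\[
\phi=t\exp\big(\delta\,\mathcal S[\chi\sqrt Z]\big),\qquad V(t)=\sum_j\eta_j(t)\,2\re\int_{\tau_j}^tMP\phi'\,ds .
\]
Here $\mathcal S[b]$ is the holomorphic function with real part $b$ on $\T$ which is real at $0$. The integrals are along segments. The $\eta_j$ form a smooth partition of unity on $\overline\D$, permuted by $\mathcal G$, with $\eta_j=1$ near $\tau_j$.

The map $P\phi'\mapsto V/M$ is bounded on $C^\alpha(\overline\D)$. Indeed, the $j$-th integral is $(t-\tau_j)^{2k+1}$ times a $C^\alpha$ function, and $(\bar t-\bar\tau_j)^{2k+1}(t-\tau_j)^{-2k}$ is Lipschitz. We shall solve
\begin{align}
4P_{\bar t}-M^{-1}\big(\delta^{-2}G_{\delta^2c}(\phi)-Q_{\delta^2c}(\phi)V\big)\overline{\phi'}&=0\quad\text{in }\D,\label{E1}\\
t^{2kL}P-Z\,\Theta_{\delta^2c}(\phi)&=0\quad\text{on }\T.\label{E2}
\end{align}
The left-hand sides form a $C^1$ map of $(\delta,P,Z,c)$, also at $\delta=0$. It takes values in the subspace of $C^\alpha(\overline\D)\times C^{1,\alpha}(\T)$ with the symmetries of $(P_{\bar t},P|_\T)$. At $\delta=0$ it is the restriction to $\{Z>0\}$ of the linear operator
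\[
\mathcal L(P,Z,c)=\big(4P_{\bar t}-M^{-1}(G'c-\lambda_0^2V),\ t^{2kL}P-d\,\bar tZ\big).
\]

If \eqref{E1} holds, then $(MP\phi')_{\bar t}$ is real. So $2\re(MP\phi'dt)$ is a closed $\mathcal G$-invariant form. Its primitives are invariant and take the same value at all $\tau_j$. Hence
\begin{equation}\label{prim}
V_t=MP\phi',\qquad V(\tau_j)=0 .
\end{equation}
The same holds, with $\phi'=1$, on the kernel of $\mathcal L$.

\medskip\noindent\textbf{Step 3: $\mathcal L$ is onto.} We first compute its index over $\R$. The terms containing $V$ and $c$ are compact. Multiply the second component by $t$; the unknown $Z$ then accounts exactly for its real part. There remains
\[
P\mapsto\big(P_{\bar t},\ \im(t^{2kL+1}P)|_\T\big).
\]
The first component is onto, by the Cauchy transform. Its kernel consists of the functions $P=\sum_{j\ge1}p_jt^{jL-1}$ with $p_j$ real. The second component sends these injectively to $\sum_{j\ge1}p_j\sin(2k+j)L\theta$. By Privalov's theorem, the image has codimension $2k$ among odd $2\pi/L$-periodic $C^{1,\alpha}$ functions. Counting the $2k+1$ parameters $c_j$, we see that $\mathcal L$ is Fredholm of index $1$.

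Let $\mathcal L(P,Z,c)=0$. By \eqref{prim}, $\Delta V+\lambda_0^2V=G'c$ in $\D$ and $tV_t=d\chi^2Z$ on $\T$. Thus $V=0$ and $\partial_rV=2d\chi^2Z$ on $\T$. Green's formula gives
\[
\int_\D(G'c)\,U_{jL}=2d\,J_{jL}(\lambda_0)\int_0^{2\pi}\chi^2Z\cos jL\theta\,d\theta\qquad(j\ge0).
\]
By \eqref{moments}, $\chi^2Z$ is a polynomial of degree at most $2k$ in $\cos L\theta$. Since $\chi^2=\cos^{2k}L\theta$ and $Z$ is bounded, $Z$ is constant. If this constant is zero, then $c=0$ by \eqref{moments}, $V=0$ by uniqueness for the Cauchy problem, and $P=0$.

The kernel therefore has dimension at most one. As the index is $1$, $\mathcal L$ is onto, and its kernel is spanned by a vector $(P_*,1,c_*)$.

\medskip\noindent\textbf{Step 4: conclusion.} By the implicit function theorem for submersions, \eqref{E1}--\eqref{E2} has, for small $\delta>0$, a solution tending to $(P_*,1,c_*)$ as $\delta\to0$. The map $\phi$ is $C^{1,\alpha}$-close to the identity, so it is a diffeomorphism of $\overline\D$ onto the closure of a domain $D'$.

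Put $v=\delta^2V\circ\phi^{-1}$. By \eqref{prim} and \eqref{E1}, $v_z\circ\phi=\delta^2MP$ and $(\Delta+Q_{\delta^2c})v=G_{\delta^2c}$ in $D'$. On $\T$ we have $\log|\phi|=\delta\chi\sqrt Z$, so \eqref{E2} gives
\[
v_z\circ\phi=\delta^2\chi^2Z\,\Theta_{\delta^2c}(\phi)=(\partial_zW_{\delta^2c})\circ\phi .
\]
Therefore $w=\widetilde W_{\delta^2c}-v$ solves $(\Delta+Q_{\delta^2c})w=\widetilde F_{\delta^2c}$ in $D'$, and $\nabla w=0$ on $\partial D'$. It vanishes at the points $\phi(\tau_j)\in\T$, hence on all of $\partial D'$. Transporting $w$ by $\Phi_{\delta^2c}$ shows that $D=\Phi_{\delta^2c}(D')$ does not scatter $u_{\delta^2c}$.

Where $\chi\ne0$, the boundary is off the nodal curve, so it is analytic by Lemma \ref{L1}. At the twelve remaining points the incoming wave has a simple zero. The signed distance from $\partial D$ to the nodal curve is asymptotic there to a non-zero multiple of $\sgn(s)s^k$, where $s$ is arclength. These points are thus not analytic, and by Lemma \ref{L2} they are logarithmic of type $(k,1)$.\hfill$\Box$

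\section{Non-radiating sources}\label{sec4}
\begin{proof}[Proof of Theorem \ref{source}]
If $v^\infty=0$, then $v=0$ in $D^e$ by Rellich's lemma and unique continuation. Near any $O\in\partial D$, the real and imaginary parts of $v$ solve \eqref{P} with $Q=\kappa^2\mathfrak n$ and with $F$ the corresponding part of $s$. Choose the part of $s$ which vanishes at $O$ to the lower order $m$. Lemma \ref{L1} and compactness give the first assertion. If $|s(O)|+|\nabla s(O)|>0$, then $m\le1$. So $F_m$ is harmonic and has no repeated factor, and Lemma \ref{L2} applies. If $O$ is not analytic, then $m=1$ by Lemma \ref{L1}.
\end{proof}

\section{Appendix: Proof of Lemma \ref{half}}
(a) Apply the maximum principle to $f(t)\exp(-\epsilon(-it)^{-1/2})$ and let $\epsilon\to0$. This shows that $f$ is bounded. The assertion is then Lindel\"of's theorem on the boundary limits of bounded holomorphic functions.

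(b) By Schwarz reflection, $f$ is holomorphic in a punctured disc, and it has polynomial growth at $0$.

(c) Multiply $b$ by a smooth cut-off and put $\psi(t)=\frac1\pi\int_\R b(s)(s-t)^{-1}ds$. Then $\im\psi$ is the Poisson integral of $b$. Privalov's theorem at scale $|t|$ shows that $\psi$ is continuous on $U$ and tame. With $b^*(r)=\sup_{|s|\le r}|b(s)|$, we claim that
\[
\psi(t)=\frac1\pi\int_{|s|>2|t|}\frac{b(s)}s\,ds+O\Big(|t|\int_{|s|>2|t|}\frac{|b(s)|}{s^2}\,ds+b^*(2|t|)\log\frac1{|t|}+|t|\Big).
\]
The range $|s|>2|t|$ gives the main term and the first error. If $\im t\ge|t|/2$, the remaining range contributes $O(b^*(2|t|))$. Otherwise split it at $|s-\re t|=|t|^B$, with $B$ large. The outer part is $O(b^*(2|t|)\log(1/|t|))$. In the inner part subtract $b(\re t)$ and use tameness; the result is $O(b^*(2|t|)+|t|^{B\alpha-A})$. This proves the claim, and all assertions of (c) follow from it.

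(d) The function $f_1=t^{-n}f-ib_+-\pi^{-1}(b_--b_+)\log t$ is tame, and $\im f_1\to0$ on $\R$. By (c) and (b), it is the sum of a term $o(\log|t|)$ and a meromorphic function which is real on $\R$. Multiply by $t^n$.\hfill$\Box$

\end{document}
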